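\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{definition}{\paragraph{Definition.}}{\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Dilation of Point Sets:\\ A Gap in Dimension Three and None in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For a finite set $S\subset\R^d$, let $\Delta_d(S)$ be the infimum of the dilations of all triangulations that have $S$ among their vertices. Dilation is measured along edges and between all vertices, the added ones included. In the plane, the density of iterated segment intersections forces $\Delta_2(S)>1$ for all but a few types of configurations. We determine the dimensions in which such a gap exists. For $d\ge4$ there is none: for every $\eps>0$, every set of $n$ points lies in a triangulation of dilation less than $1+\eps$ with $O(n)$ simplices and bounded degree. For $d=3$, every sufficiently dense set has $\Delta_3(S)\ge1+10^{-13}$. For regular triangulations, this lower bound holds in every dimension $d\ge 2$.
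\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in $\R^d$, $d\ge2$. A \emph{triangulation} is a finite geometric simplicial complex whose union is a $d$-dimensional convex polytope. The \emph{dilation} of a graph $G$ with straight edges is
\[
 \delta(G):=\max_{p\ne q\text{ vertices of }G}\frac{\dist_G(p,q)}{|pq|},
\]
where $\dist_G(p,q)$ is the Euclidean length of a shortest path in $G$. The dilation of a triangulation is that of its edge graph. We put
\[
 \Delta_d(S):=\inf\{\,\delta(T)\mid T\text{ is a triangulation whose vertex set contains }S\,\}.
\]
Any number of vertices may be added, but they too must be joined by short paths. This article decides in which dimensions all detours can be made negligible, that is, in which dimensions $\Delta_d(S)=1$ for every $S$.

The planar problem is due to Ebbers-Baumann et al.~\cite{EGK}. They stated it for plane graphs, which gives the same number, and proved $\Delta_2(S)\le1.1247$. The plane graphs of dilation exactly $1$ were listed by Eppstein~\cite{Epp}. Subsets of their vertex sets are called \emph{exceptional}.

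Gr\"une and Kamali Sarvestani~\cite{GK} described what happens if one tries to reach dilation $1$ from any other planar set. Joining all pairs of points creates crossings, these have to be joined in turn, and the resulting points are dense in a convex polygon with nonempty interior. Klein and Kutz~\cite{KK}, see also Klein, Kutz and Penninger~\cite{KKP}, turned density into a \emph{gap theorem}: $\Delta_2(S)>1$ for every non-exceptional $S$, and $\Delta_2(S)>1.0000047$ for a particular one.

If only the paths between points of $S$ count, there is no gap. Bhore et al.~\cite{Bhore} reach the factor $1+\eps$ by a plane graph with $O(n/\eps^{3/2})$ added vertices. Nor is there a gap for graphs that are merely required to be sparse~\cite{NS}. For other senses in which graph distances can approximate Euclidean ones, see~\cite{BI,PT}.

We know of no earlier treatment of $\Delta_d$ for $d\ge3$. The planar argument does not apply, because generic segments in space do not cross. But the basic difficulty remains. Completing a graph to a triangulation requires new vertices, these require new edges, and it is not clear that the process can be stopped. Our main result is that from dimension four on it can, even at linear size.

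\begin{theorem}\label{thm:upper}
Let $d\ge4$ and $t>1$. There is a constant $C=C(d,t)$ such that every set of $n\ge1$ points in $\R^d$ is contained in the vertex set of a triangulation of dilation less than $t$ which has at most $Cn$ simplices, and at most $C$ at each vertex.
\end{theorem}

In dimension three it cannot. Recall that a triangulation is \emph{regular} if its $d$-simplices are the maximal domains of affinity of a convex function. Delaunay and weighted Delaunay triangulations in general position are regular.

\begin{theorem}\label{thm:lower}
Let $S\subset\R^d$ be finite, and suppose that every point of some unit ball is within distance $10^{-6}$ of $S$. Let $T$ be a triangulation whose vertex set contains $S$. If $d=3$, or if $d\ge2$ and $T$ is regular, then $\delta(T)>1+10^{-13}$.
\end{theorem}

Up to scaling, the hypothesis holds for all large cubical grids, and with probability tending to $1$ for large uniform samples from a convex body. Together with~\cite{KK}, the two theorems answer our question.

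\begin{corollary}
Let $d\ge 2$. Then $\Delta_d(S)=1$ for every finite $S\subset\R^d$ if and only if $d\ge4$.
\end{corollary}

We have not tried to optimize the constants, and the simplices in Theorem~\ref{thm:upper} are very thin. The exact values of $\sup_S\Delta_d(S)$ for $d=2,3$ are not determined here.

The construction confines all added vertices to horizontal plates that are fixed in advance. Edges between different plates can therefore be chosen before these vertices are known. Each such edge is placed in its own thin vertical prism. The prisms can be made disjoint because generic segments in $\R^{d-1}$ are disjoint when $d\ge4$. This idea was suggested by the Mikado flows of Daneri and Sz\'ekelyhidi~\cite{DS}, which live on disjoint straight tubes in three dimensions. Vertices on the same plate are connected afterwards, by splitting the plate into many thin layers.

Section~\ref{sec:tools} collects operations on triangulations. Section~\ref{sec:flat} solves the special case of points in a hyperplane and contains the main lemma. In Section~\ref{sec:bridges} we prove $\Delta_d(S)=1$ for $d\ge4$, and in Section~\ref{sec:linear} we obtain linear size. Section~\ref{sec:gap}, which is independent of the others, proves Theorem~\ref{thm:lower}.

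\section{Cones and cuts}\label{sec:tools}

We write $\ch$ for the convex hull and $B(x,r)$ for a closed ball. The last coordinate is the \emph{height}, and a bar denotes the projection to $\R^{d-1}$ that forgets it. A set is a \emph{subcomplex} of a triangulation if it is a union of simplices. We use the following standard criterion~\cite[Section~4.5]{DRS}.

\begin{quote}
(T) A finite family of $d$-simplices in a convex $d$-polytope $D$ forms a triangulation of $D$ if two conditions hold. Every facet of a member either lies in $\partial D$ or is a facet of exactly one other member, which lies on its opposite side. Some point that is on no facet lies in exactly one member.
\end{quote}

The first lemma is the usual derived subdivision, for tilings that need not be face to face.

\begin{lemma}\label{lem:cone}
Let a convex $d$-polytope $D$ be tiled by finitely many convex $d$-polytopes. For $x\in D$, define the \emph{cell} $F(x)$ as the intersection, over all tiles containing $x$, of the smallest face that contains $x$. Choose a point in the relative interior of every cell. Then $D$ has a triangulation whose vertices are the chosen points, and in which every tile is the cone from its chosen point over a triangulation of its boundary.
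\end{lemma}

\begin{proof}
The point $x$ is in the relative interior of each face defining $F(x)$. So the relative interior of $F(x)$ is the intersection of the relative interiors of these faces. Let $y$ belong to it. Every tile containing $x$ has the same tangent cone at $y$ as at $x$, and so does $D$. Hence these tiles cover a neighborhood of $y$ in $D$, no other tile contains $y$, and $F(y)=F(x)$. Thus the relative interiors of the cells partition $D$.

If $y$ is on the relative boundary of $F(x)$, then $F(y)\subseteq F(x)$. Since $y$ is in the relative interior of $F(y)$, all of $F(y)$ lies on that boundary. So the boundary of a cell is a union of cells of smaller dimension. In order of increasing dimension, we cone the boundary of each cell from its chosen point.
\end{proof}

The next two lemmas use lifting to $\R^{d+1}$, in the manner of Goodman and Pach~\cite{GP}. We call the first operation \emph{cutting along} $C$.

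\begin{lemma}\label{lem:cut}
Let $T$ be a triangulation of $D$, and let $C\subseteq D$ be a convex polytope of any dimension. Then $T$ has a simplicial subdivision in which $C$ is a subcomplex and all new vertices lie in $C$. A simplex that misses $C$, or meets it in a face, is not subdivided. Any other is split into a number of pieces bounded in terms of $d$ and the number of vertices of $C$.
\end{lemma}

\begin{proof}
Subdivide each simplex $\sigma$ by projecting the lower faces of
\[
 \ch\bigl((\sigma\times\{1\})\cup((\sigma\cap C)\times\{0\})\bigr).
\]
On a face of $\sigma$ this gives the subdivision defined for that face, so we obtain a polytopal complex. Each nonempty $\sigma\cap C$ belongs to it, and every vertex is a vertex of some $\sigma$ or some $\sigma\cap C$. Triangulate the complex without new vertices, by pulling its vertices in any order~\cite{DRS}. The last two claims follow from the description of the vertices.
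\end{proof}

Two rectangular boxes are \emph{in general position} if, for every face of the first and every face of the second, the sum of the two direction spaces is direct or equal to $\R^d$. A generic rotation achieves this.

\begin{lemma}\label{lem:nested}
Let $P$ be a $d$-dimensional box with triangulated boundary. Let $Q$, in the interior of $P$, be a point or a triangulated $d$-dimensional box in general position with respect to $P$. Then both triangulations extend to a triangulation of $P$ without new vertices, such that for each facet $F$ of $P$ some vertex of $Q$ is adjacent to all vertices in $F$.
\end{lemma}

\begin{proof}
Project the lower faces of $\ch((P\times\{1\})\cup(Q\times\{0\}))$. This divides the region between $Q$ and $\partial P$ into the polytopes $\ch(F\cup F')$, where $F$ and $F'$ are the faces of $P$ and $Q$ that maximize a common nonzero linear function. The direction spaces of $F$ and $F'$ lie in a hyperplane, so their sum is direct. Hence the lifted polytope, and with it its projection, is the join of $F$ and $F'$. Subdivide it by the join of the given triangulations. These subdivisions agree on common faces. If $F$ is a facet, then $F'$ is a single vertex.
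\end{proof}

\section{Point sets in a hyperplane}\label{sec:flat}

In this section we show that edges inside a hyperplane can be had almost for free, however often they cross.

\begin{definition}
A \emph{plate} in a convex $d$-polytope $D$ is a horizontal, axis-parallel, $(d-1)$-dimensional box $\Pi\subset D$. It is the union of $2(d-1)$ pyramids with apex at its center, one over each of its facets. A triangulation $T$ of $D$ is \emph{adapted} to $\Pi$ if these pyramids are subcomplexes. Given a family of plates, $T^+$ denotes the edge graph of $T$ together with all segments that join two vertices on the same plate. Crossings of these segments are not vertices of $T^+$.
\end{definition}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $T$ be a triangulation of $D$ adapted to finitely many pairwise disjoint plates, and let $\delta(T^+)<t$. Then $D$ has a triangulation $T'$ with the following properties.
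\begin{enumerate}
\item $\delta(T')<t$.
\item $T'$ contains all vertices of $T$, all simplices of $T$ in $\partial D$, and all simplices of $T$ that miss the plates.
\item Every $d$-simplex of $T$ occurs in $T'$, up to an arbitrarily small displacement of its vertices on plates. The other $d$-simplices of $T'$ are arbitrarily close to the plates. Their number near a plate $\Pi$ is bounded in terms of $d$ and the number of simplices of $T$ in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the additional segments of $T^+$ \emph{virtual edges}. Fix a vertex $p$ on a plate $\Pi$. We describe a step that removes all virtual edges at $p$, creates no new ones, keeps the dilation below $t$, and does not change the triangulation of any plate. Performing it once for each vertex on a plate proves the lemma.

\smallskip\noindent\emph{Opening a lens.}
By symmetry we may assume that $D$ has points above the hyperplane $H$ of $\Pi$. Let $\psi:\Pi\to[0,1]$ be the concave function that is $1$ at the center, $0$ on the relative boundary, and affine on each pyramid. For small $\omega>0$ consider the convex polytope
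\[
 L:=\{x+\tau e_d\mid x\in\Pi,\ 0\le\tau\le\omega\psi(x)\}.
\]
It lies in $D$ and misses the other plates. Let $X$ be the set of vertices in the relative interior of $\Pi$, and put $x^+:=x+\omega\psi(x)e_d$ for $x\in X$. The simplices in $\Pi$, together with their lifts to the graph of $\omega\psi$, triangulate $\partial L$. If $p\in X$, let $o$ be the midpoint of $pp^+$. Otherwise let $o$ be an interior point of $L$ within distance $\omega$ of $p$. Triangulate $L$ as the cone from $o$.

Every $d$-simplex of the current triangulation with a vertex $x\in X$ lies on one side of $H$. Otherwise its interior would meet $H$ arbitrarily close to $x$, and so would meet the subcomplex $\Pi$. In those simplices that lie above $H$, replace every vertex $x\in X$ by $x^+$. Keep all other $d$-simplices, and add those of $L$.

We check (T). For small $\omega$ no simplex degenerates or changes orientation. An old facet without a vertex in $X$ keeps its incidences. It does not lie in $\Pi$, since $\psi$ would vanish on it. If an old facet has a vertex in $X$ and does not lie in $H$, then its two $d$-simplices are on the same side of $H$, and they still share a facet. If it has a vertex in $X$ and lies in $H$, then it lies in $\Pi$. Now it separates a simplex of $L$ from the old simplex below, or lies in $\partial D$. Its lift separates a simplex of $L$ from the displaced simplex above. Facets containing $o$ are matched inside $L$. Finally, the barycenter of an old $d$-simplex is still covered exactly once. So we have a triangulation of $D$.

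Now cut along each segment $xx^+$, $x\in X$. Apart from its ends, such a segment lies in the interior of $L$. So only simplices that meet the interior of $L$ are subdivided. The number of simplices in $L$ is bounded as required in (3).

\smallskip\noindent\emph{The dilation.}
For an old vertex $x$, let $J_x$ be the segment $xx^+$ if $x\in X$, the segment $po$ if $x=p\notin X$, and the point $x$ otherwise. These sets have length at most $\omega$, are pairwise disjoint, and contain all vertices of the new triangulation. Each is a subcomplex. Hence two vertices in the same $J_x$ are joined by a straight path.

For every old edge or virtual edge $xy$ there is now a straight connection from $J_x$ to $J_y$. In particular, a deleted virtual edge $py$ is replaced by the segment $oy$, which is a union of edges. Therefore, for vertices $u\in J_x$ and $v\in J_y$ with $x\ne y$, the new graph distance of $u$ and $v$ exceeds the old one of $x$ and $y$ by $O(\omega)$. The implied constant depends only on the number of old vertices. Also $|uv|\ge|xy|-2\omega$. Thus the dilation stays below $t$ if $\omega$ is small enough.
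\end{proof}

\begin{corollary}\label{cor:flat}
If $S$ lies in a hyperplane of $\R^d$, then $\Delta_d(S)=1$.
\end{corollary}

\begin{proof}
After a rotation, $S$ lies in a plate. Take a triangulation of the plate that refines its pyramids and has $S$ among its vertices. Let $T$ be the cone over it from a point above. Then $T^+$ is a complete graph, and the main lemma applies for every $t>1$.
\end{proof}

In particular, a non-exceptional planar set $S$, regarded as a subset of $\R^d$ with $d\ge3$, has $\Delta_d(S)=1$. This infimum is not attained. In a triangulation of dilation $1$, all iterated segment intersections of $S$ would be vertices, and by~\cite{GK} there are infinitely many.

\section{Bridges between plates}\label{sec:bridges}

In this section and the next, $D$ is an axis-parallel cube.

\begin{definition}
A \emph{plate system} is a finite family of pairwise disjoint plates in $D$, some of which are called \emph{primary}. We require that the top and bottom facets of $D$ are primary plates, and that every vertical segment joining two different primary plates has a relatively interior point on some plate.

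A \emph{column} is a prism $U\times[h,h']$, with $U$ a convex $(d-1)$-polytope and $h<h'$, whose top and bottom each lie in a primary plate. A \emph{bridge} is a segment whose ends lie in the relative interiors of two different plates. A column \emph{carries} a bridge if one end is in its interior and the other is on its boundary.

A set of bridges is \emph{$\eps$-complete} if, for all points $u,v$ on different plates, there are a point $w\ne u$ on the segment $uv$ and a bridge $ab$ with
\[
 |ua|\le\eps|uw|\quad\text{and}\quad|wb|\le\eps|uw|.
\]
\end{definition}

The next lemma is the familiar induction from the theory of spanners~\cite{NS}.

\begin{lemma}\label{lem:paths}
Let $0<\eps<1/2$ and $t_0:=(1+2\eps)/(1-2\eps)$. Let $V$ be a finite set of points on plates that contains the ends of an $\eps$-complete set of bridges. Then any $u,v\in V$ are joined by a path of length at most $t_0|uv|$ which consists of bridges and of segments between points of $V$ on the same plate.
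\end{lemma}

\begin{proof}
We use induction over the finitely many values of $|uv|$. The claim is clear if $u$ and $v$ lie on the same plate. Otherwise take $w$ and $ab$ as in the definition. Both $|ua|$ and $|bv|\le\eps|uw|+|wv|$ are smaller than $|uv|$. So there is a path through $ab$ of length at most
\[
 t_0\eps|uw|+(1+2\eps)|uw|+t_0(\eps|uw|+|wv|)=t_0|uv|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:columns}
Let a plate system and finitely many pairwise disjoint columns be given, some of which carry one bridge each. Then $D$ has a triangulation, adapted to all plates, whose vertices all lie on plates and in which the given columns and bridges are subcomplexes.
\end{lemma}

\begin{proof}
For a primary plate $\Pi$ other than the top of $D$, let $\Pi^\uparrow$ be the union of the vertical segments that lead from points of $\Pi$ up to the next primary plate. Consider the primary plates and the given columns that meet $\Pi^\uparrow$. Divide $\Pi$ into convex pieces by the vertical hyperplanes through the facets of their projections. Over the interior of a piece, the next primary plate is always the same. The prisms between the pieces and these plates are columns, and they tile $D$.

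Suppose that the interior of a tile meets a given column $M$. Then the projection of the tile lies in that of $M$. No primary plate meets the interior of the tile, so the tile lies in $M$. We may therefore merge the tiles inside each given column, making that column a single tile.

Apply Lemma~\ref{lem:cone}. Each cell has the form $F'\times I$, where $I$ is a point or an interval, and each end of $I$ is the top or bottom height of a tile containing the cell. If $I$ is a point, the cell lies in a primary plate. Otherwise a vertical segment through the relative interior of the cell joins two primary plates. In both cases we can choose the point of the cell on a plate. If a given column carries the bridge $ab$, with $a$ in its interior, we choose $a$ for this column.

That column is now a cone from $a$, and a stellar subdivision at $b$ makes $ab$ an edge. This does not affect the other given columns. Finally, cut along the pyramids of all plates. The new vertices lie on plates, and subcomplexes remain subcomplexes.
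\end{proof}

The following lemma is the only place where $d\ge4$ is essential. We say that two primary plates \emph{enclose} a bridge if it lies in the closed slab between them, one of its ends lies in the open slab, and its projection lies in the interior of the projection of each of the two plates.

\begin{lemma}\label{lem:disjoint}
Let $d\ge4$. Let finitely many bridges be given, each enclosed by two primary plates. After an arbitrarily small motion of their ends within the plates, the bridges are carried by pairwise disjoint columns. Each column runs between the two enclosing plates and has at most $2^d+2$ vertices, and its projection is arbitrarily close to that of its bridge.
\end{lemma}

\begin{proof}
Move the ends of all bridges independently and generically. Since $d-1\ge3$, the projections become pairwise disjoint nondegenerate segments. For a bridge $ab$ with $a$ in the open slab, let $U$ be the convex hull of $\bar b$ and a tiny cube centered at $\bar a$. Take the column over $U$ between the two plates.
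\end{proof}

\begin{corollary}\label{cor:one}
If $d\ge4$, then $\Delta_d(S)=1$ for every finite $S\subset\R^d$.
\end{corollary}

\begin{proof}
Let $S\neq\emptyset$ lie in the interior of $D$. Take the top and bottom of $D$ as primary plates, and the horizontal sections of $D$ through the points of $S$ as further plates. Let $h$ be the smallest distance between two plates, and let $0<\eps<1/2$. In the relative interior of every plate choose a finite set that comes within $\eps h/2$ of each point of the plate. Join all chosen points of consecutive plates by bridges.

These bridges are enclosed by the two primary plates. Apply Lemma~\ref{lem:disjoint}, moving the ends by less than $\eps h/2$. The bridges are then $\eps$-complete: take for $w$ the first point after $u$ at which $uv$ meets a plate. Take the triangulation of Lemma~\ref{lem:columns} and cut it along each point of $S$. By Lemma~\ref{lem:paths}, the result $T$ satisfies $\delta(T^+)\le t_0$. The main lemma gives $\Delta_d(S)\le t_0$, and $t_0\to1$ as $\eps\to0$.
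\end{proof}

\section{Triangulations of linear size}\label{sec:linear}

We now replace the full sections by plates whose size follows the spacing of the points. The spacing is measured by Ruppert's local feature size~\cite{Rup}. Tight clusters are treated recursively, as in the meshes of Bern, Eppstein and Gilbert~\cite{BEG}.

Fix $d\ge4$ and $t>1$. Choose $0<\eps\le1/10$ with $t_0=(1+2\eps)/(1-2\eps)<t$, and put
\[
 \beta:=\frac1{100d},\qquad\alpha:=\frac{\eps\beta}{100}.
\]
All constants in this section, including the implied ones, depend only on $d$ and~$t$.

We first consider one level of the recursion. Let $A$ be a finite set of at least two points, and let $D$ be a cube of side $10\diam A$ centered at a point of $A$. Let $f(x)$ be the distance from $x$ to the second nearest point of $A$. This function is positive and $1$-Lipschitz. We have $f\le10\sqrt d\diam A$ on $D$, and $f\ge4\diam A$ on $\partial D$. Distinct $s,s'\in A$ satisfy $|ss'|\ge\max(f(s),f(s'))$.

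Let $Z\subset D$ be a maximal set with
\[
 |zz'|>\alpha\min(f(z),f(z'))\qquad\text{for all distinct }z,z'\in Z.
\]
It is finite, and every $x\in D$ is within $\alpha f(x)$ of $Z$. In particular $|A|\le|Z|$.

\begin{lemma}\label{lem:plates}
There are constants $\gamma,\gamma_1\in(0,\alpha]$ such that for every $\eta\in(0,\gamma_1]$ there is a system of $O(|Z|)$ plates with the following properties. The implied constants do not depend on $\eta$.
\begin{enumerate}
\item If $x$ lies on a plate, then all side lengths of this plate are $\Theta(f(x))$.
\item If $u$ and $v$ lie on different plates, then $|uv|\ge\gamma f(u)$.
\item Every $x\in D$ is within $3\alpha f(x)$ of two different plates.
\item For every $x\in D$ there are two primary plates, with heights within $\beta f(x)$ of the height of $x$, such that $D\cap B(x,\beta f(x)/2)$ lies in the closed slab between them and its projection lies in the projections of both.
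\item For every $s\in A$, the horizontal cubes of side $2\gamma_1f(s)$ centered at $s-\eta^2f(s)e_d$ and at $s+\gamma_1f(s)e_d$ are plates. No other plate meets $B(s,10d\gamma_1f(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The primary plates are the top and bottom of $D$ and one plate $\Pi_z$ for each $z\in Z$. The plate $\Pi_z$ is the intersection of $D$ with a horizontal cube of side $2\beta f(z)$, centered at a point $z+\tau_ze_d\in D$ with $|\tau_z|\le\alpha f(z)$. Its sides are at least $\beta f(z)$, and it lies in $B(z,f(z)/100)$.

We choose the numbers $\tau_z$ one after another. By a volume argument, only $O(1)$ earlier plates and points of $A$ meet $B(z,f(z)/2)$. The admissible interval for $\tau_z$ has length at least $\alpha f(z)$. So we can make the height of $\Pi_z$ differ by $\Omega(f(z))$ from all their heights. As $f$ is Lipschitz, there is then a constant $\gamma_0\in(0,\alpha]$ such that
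\begin{equation}\label{eq:sep}
 |xy|\ge\gamma_0\max(f(x),f(y))
\end{equation}
whenever $x$ lies on a primary plate and $y$ lies on another one or in $A$.

For every primary plate $\Pi$ except the top, add a copy translated upwards by $\frac{\gamma_0}{10}\min_\Pi f$. By~\eqref{eq:sep}, the copy lies in $D$ and crosses every vertical segment from $\Pi$ up to another primary plate. Finally, put $\gamma_1:=\gamma_0/(100d)$ and add the plates named in (5).

Property (1) is clear. Passing to copies reduces the distances in~\eqref{eq:sep} by at most one fifth. A primary plate and its own copy are at distance $\Omega(f)$, since $f$ varies by a bounded factor on the plate. The two plates at $s$ lie in $B(s,\sqrt d\,\gamma_1f(s))$ and are at least $\gamma_1f(s)$ apart. This gives (2) and (5). For (3), take $z\in Z$ within $\alpha f(x)$ of $x$, and use $\Pi_z$ and its copy.

For (4), let $x':=x+\frac34\beta f(x)e_d$. If $x'\notin D$, the upper plate is the top of $D$. Otherwise it is $\Pi_z$, where $|x'z|\le\alpha f(x')$. Indeed, the cube defining $\Pi_z$ has side at least $1.98\beta f(x)$, and its center is within $3\alpha f(x)$ of $x'$. The lower plate is found in the same way.
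\end{proof}

\begin{lemma}\label{lem:level}
There are constants $\kappa\in(0,1)$ and $C_0$ with the following property. For each $s\in A$, let $T_s$ be either the single vertex $D_s=\{s\}$, or a triangulation of a cube $D_s$ centered at $s$. In the second case assume that $D_s$ is in general position with respect to $D$, that $\diam D_s\le\kappa f(s)$, that $\delta(T_s)<t$, and that $\partial D_s$ contains at most $C_0$ simplices.

Then $D$ has a triangulation of dilation less than $t$ which contains every $T_s$ and has at most $C_0$ simplices in $\partial D$. It has $O(|Z|)$ simplices outside the complexes $T_s$, and every vertex belongs to $O(1)$ of these.
\end{lemma}

\begin{proof}
Take the plate system of Lemma~\ref{lem:plates}, where $\eta$ is a sufficiently small constant, and put $\kappa:=\eta^3$. We refer to the five properties in that lemma by their numbers.

\smallskip\noindent\emph{Neighborhoods.}
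For a plate $\Pi$, let $\Pi^*$ be the union of the sets $D\cap B(x,f(x)/20)$ over $x\in\Pi$. By (1), the diameter of $\Pi^*$ and all values of $f$ on it are $\Theta(\diam\Pi)$. If two such neighborhoods meet, their plates have comparable diameters. So by (2) and a volume argument, each $\Pi^*$ meets only $O(1)$ others. For the same reason, only $O(1)$ of them meet $\partial D$.

\smallskip\noindent\emph{Bridges.}
Divide each plate $\Pi$ into $O(1)$ congruent boxes, called \emph{patches}, of diameter at most $\frac{\eps\gamma}{10}\min_\Pi f$. Consider every ordered pair $Q,Q'$ of patches on different plates which contain points $x\in Q$ and $y\in Q'$ with $|xy|\le\beta f(x)/3$. For each such pair we take one bridge $ab$, with $a$ and $b$ in the relative interiors of $Q$ and $Q'$. Only $O(1)$ bridges start on each plate.

Any such choice is $\eps$-complete. To see this, let $u$ and $v$ lie on different plates. If $|uv|\le\beta f(u)/4$, put $w:=y:=v$. Otherwise let $w$ be the point of $uv$ at distance $\beta f(u)/4$ from $u$. By (3), there is then a point $y$ on a plate not containing $u$ with $|wy|\le4\alpha f(u)\le\eps|uw|/5$. In both cases $|uw|\ge\gamma f(u)$ and $|uy|\le\beta f(u)/3$. The bridge $ab$ between the patches of $u$ and $y$ satisfies $|ua|\le\eps|uw|/10$ and $|yb|\le\eps|uw|/5$. Hence $|wb|\le\eps|uw|$.

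Every bridge has $|ab|<\beta f(a)/2$. It is shorter than a side of $D$, so one end is interior to $D$. Thus it is enclosed by the two plates that (4) provides for $a$.

\smallskip\noindent\emph{Columns.}
For $s\in A$, let $M_s$ be the column over the cube of side $2\eta f(s)$ centered at $\bar s$, between the two plates that (4) provides for $s$. It lies in $B(s,2\beta f(s))$, so these columns are pairwise disjoint.

A thin column for the bridge $ab$ lies in $B(a,2\beta f(a))$. It can meet $M_s$ only if the patch of $a$ lies in $B(s,f(s)/10)$, and this holds for at most one $s$. For that $s$, all sides of both patches are at least $cf(s)$, with a constant $c>0$ independent of $\eta$. Take the segment between the centers of the two patches. Translate it by $cf(s)/4$ in a horizontal direction orthogonal to it. For one of the two signs of this direction, the projection of the translate has distance at least $cf(s)/4$ from $\bar s$. We use this translate as the bridge, and require $\eta\sqrt d<c/8$. Lemma~\ref{lem:disjoint} now gives columns for all bridges that are disjoint from each other and from all $M_s$.

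\smallskip\noindent\emph{The triangulation.}
Carry out the construction of Lemma~\ref{lem:columns} with all these columns. Each of them lies in some $\Pi^*$, and $O(1)$ of them are assigned to each plate. By (4) we have $\Pi^\uparrow\subseteq\Pi^*$. So $O(1)$ tiles stand on each primary plate, and each has $O(1)$ faces. Consequently every tile or plate meets $O(1)$ tiles and plates. Each tile therefore contains $O(1)$ cells, is affected by $O(1)$ stellar subdivisions and cuts, and ends up with $O(1)$ simplices. We get $O(|Z|)$ simplices in total, and $O(1)$ at each vertex and in each plate. The number in $\partial D$ is also bounded by a constant, which we take as $C_0$. The complexes $T_s$ have played no role so far.

Let $P_s$ be the part of $M_s$ between the two plates in (5). This box is a subcomplex and contains $O(1)$ simplices. Its interior contains $D_s$ and meets no plate and no bridge. Keep the triangulation of $\partial P_s$, and refill $P_s$ by Lemma~\ref{lem:nested} so that it contains $T_s$. This adds $O(1)$ simplices outside $T_s$, since all their vertices are on $\partial P_s\cup\partial D_s$. Call the resulting triangulation $T$.

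\smallskip\noindent\emph{The dilation.}
We claim that $\delta(T^+)<t$. For two vertices on plates, Lemma~\ref{lem:paths} gives the factor $t_0$. For two vertices of the same $T_s$, the factor is less than $t$ by assumption. Now let $u$ be a vertex of $T_s$, and let $v$ be a vertex outside $T_s$. Some vertex $q$ of $T_s$ is adjacent to all vertices in the bottom facet of $P_s$, and $\dist_{T^+}(u,q)\le t\eta^3f(s)$.

\emph{Case 1: $v$ lies in the bottom facet of $P_s$.} Then $|uv|\ge(\eta^2-\eta^3)f(s)$. The path through $q$ has length at most $|uv|+(t+1)\eta^3f(s)=(1+O(\eta))|uv|$.

\emph{Case 2: $v$ is any other vertex on a plate.} Then $|uv|\ge\eta f(s)/2$ by (5). The point $s^-:=s-\eta^2f(s)e_d$ is the center of a plate, and hence a vertex. Its Euclidean and graph distances from $u$ are $O(\eta^2f(s))$. So the path through $s^-$ has length at most $(t_0+O(\eta))|uv|$.

\emph{Case 3: $v$ belongs to $T_{s'}$ with $s'\ne s$.} Then $|uv|\ge\max(f(s),f(s'))/2$. Using the detour of Case~2 at both ends gives the same bound.

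The claim follows for small $\eta$. The main lemma now yields the required triangulation. It adds $O(1)$ simplices per plate, and changes neither the complexes $T_s$ nor the triangulation of $\partial D$.
\end{proof}

It remains to organize a given set $S$, with $|S|\ge2$, into levels.

\begin{definition}
Put $K:=10\sqrt d/\kappa$. A nonempty set $Y\subseteq S$ is a \emph{cluster} if $Y=S$ or $\dist(Y,S\setminus Y)>K\diam Y$.
\end{definition}

Single points are clusters. Two clusters are nested or disjoint, since otherwise each would have a larger diameter than the other. So the clusters form a tree, in which the \emph{children} of a cluster are its maximal proper subclusters. Give each cluster a representative point: a singleton represents itself, and a larger cluster takes the representative of one of its children. For $|Y|\ge2$, let $A_Y$ be the set of representatives of the children of $Y$. Then $|A_Y|\ge2$ and $\sum_Y|A_Y|<2|S|$.

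\begin{lemma}\label{lem:count}
If $A=A_Y$ for a cluster $Y$, then $|Z|=O(|A|)$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $r:=f(z)$. Choose $p\in A$ with $|zp|\le r$. The set $W:=A\cap B(p,2r)$ has at least two points. We first find $p'\in A$ with $|pp'|=\Theta(r)$.

If $W=A$, take the point of $A$ farthest from $p$, and recall that $r\le10\sqrt d\diam A$. Otherwise let $W'$ be the union of the children represented in $W$. Each of them has diameter at most $4r/K\le r$, so $\diam W'\le6r$. The set $W'$ is a proper subset of $Y$ and contains two children, so it is not a cluster. Hence the point $y\in S\setminus W'$ nearest to $W'$ is within $6Kr$ of it. Since $Y$ is a cluster, $y\in Y$. The child containing $y$ has diameter at most $6r$. Its representative $p'$ satisfies $2r<|pp'|\le(6K+12)r$.

Now order $A$ by farthest-point insertion~\cite{Gon}. That is, $a_1$ is arbitrary and $a_i$ maximizes $r_i:=\dist(a_i,\{a_1,\dots,a_{i-1}\})$, with $r_1:=\infty$. Put $\ell:=|pp'|$. The points with $r_i\ge\ell/3$ form an initial segment of this order, and every point of $A$ is within $\ell/3$ of one of them. For $p$ and $p'$ we obtain two distinct such points. The later one, $a_i$, has $\ell/3\le r_i\le5\ell/3$. Charge $z$ to $a_i$.

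All points charged to $a_i$ lie within $O(r_i)$ of it. They have $f(z)=\Theta(r_i)$, so their mutual distances are $\Omega(r_i)$. Hence there are $O(1)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $n\ge2$. For each cluster $Y$ with $|Y|\ge2$, let $D_Y$ be a cube of side $10\diam A_Y$ centered at the representative of $Y$. Rotate these cubes generically, so that any two are in general position.

Let $f$ be the function belonging to $A_Y$. If $Y'$ is a child of $Y$ with representative $s$ and $|Y'|\ge2$, then $f(s)>K\diam Y'$, and so $\diam D_{Y'}\le\kappa f(s)$. We can therefore triangulate the cubes from the leaves of the tree to its root, applying Lemma~\ref{lem:level} to each $D_Y$ in coordinates parallel to its sides.

The triangulation of $D_S$ has dilation less than $t$ and has $S$ among its vertices. By Lemma~\ref{lem:count}, it has $O(\sum_Y|A_Y|)=O(n)$ simplices. A vertex receives simplices in the smallest cube whose triangulation contains it, and possibly in the parent of that cube. After that it is an interior vertex and receives no more. So it belongs to $O(1)$ simplices.
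\end{proof}

\section{The gap in dimension three}\label{sec:gap}

Let $S$ and $T$ be as in Theorem~\ref{thm:lower}, and let $V$ be the vertex set of $T$. Throughout this section we assume $\delta(T)\le1+10^{-13}$. We first find a ball without vertices that is crossed by edges in nearly all positions and directions. This part works in every dimension.

\begin{lemma}\label{lem:empty}
After a translation and a scaling, the open unit ball about the origin contains no vertex, while every point of $B(0,R)$, $R:=3\cdot10^5$, is within distance $2$ of a vertex.
\end{lemma}

\begin{proof}
Let $g(x):=\dist(x,V)$. Then $g\le10^{-6}$ on the given unit ball. Start at a point $x_0\notin V$ within $0.01$ of its center. As long as some $y\in B(x_i,Rg(x_i))$ has $g(y)>2g(x_i)$, put $x_{i+1}:=y$. If $x_0,\dots,x_i$ lie in the given ball, then
\[
 |x_0x_{i+1}|\le R\sum_{j\le i}g(x_j)\le2R\cdot10^{-6}=0.6.
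\]
So the sequence stays in that ball. Since $g$ is bounded there, the sequence stops at some $x_k$. Move $x_k$ to the origin and scale by $1/g(x_k)$.
\end{proof}

From now on we use these coordinates. For every unit vector $\nu$ there is a vertex within $2$ of $4\nu$. Hence $\ch(V)$ contains $B(0,2)$, and this ball is covered by $T$. The next proof is a version of the ellipse argument in~\cite{KK}.

\begin{lemma}\label{lem:edges}
Let $|p|\le1/4$ and let $\nu$ be a unit vector. Then some edge of $T$ contains a point $y$ with $|py|\le0.005$ and has a unit direction vector $\nu'$ with $|\nu-\nu'|\le0.011$.
\end{lemma}

\begin{proof}
Choose a vertex $a$ within $2$ of $p-200\nu$. Put $m:=|ap|\le202$ and $\nu_1:=(p-a)/m$. Then $|\nu_1-\nu|\le0.0101$. Choose a vertex $b$ within $2$ of $a+2\cdot10^5\nu_1$, and put $\nu_2:=(b-a)/|ab|$. Then $|\nu_2-\nu_1|\le1.01\cdot10^{-5}$. So the point $q:=a+m\nu_2$ of the segment $ab$ is within $0.0021$ of $p$.

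A shortest path from $a$ to $b$ has length at most $|ab|+E$, where $E:=2.01\cdot10^{-8}$. It meets the hyperplane through $q$ orthogonal to $\nu_2$ in a point $y$. Its length is at least $\sqrt{m^2+|qy|^2}+|ab|-m$. Hence $|qy|^2\le2mE+E^2$, which gives $|qy|\le0.0029$ and $|py|\le0.005$.

The edge of the path through $y$ has length at least $1$, since its ends are outside the open unit ball. Let $\nu'$ be its direction along the path. Summing over the edges $e$ of the path, with directions $\nu_e$, we get $\sum_e|e|\,(1-\nu_e\cdot\nu_2)\le E$. Therefore $|\nu'-\nu_2|^2\le2E$, and $|\nu'-\nu|\le0.011$ follows.
\end{proof}

In three dimensions, every point far from the vertices lies on a long chord of a simplex, and such a chord cannot be moved across an edge. Four edges suffice to fence in its direction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Case 1: $d=3$.} Put $\rho:=0.08$ and $N:=B(0,0.005)$. Apply Lemma~\ref{lem:edges} to the points $(\pm\rho,0,\rho)$ with direction $e_2$, and to the points $(0,\pm\rho,\rho)$ with direction $e_1$. Each of the four edges contains the segment $\{y+\tau\nu'\mid|\tau|\le2\rho\}$. Call these segments $g_1,\dots,g_4$.

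Let $x\in N$. The ends of the translates $g_i-x$ are within
\[
 0.005+0.005+0.16\cdot0.011<0.012<\rho/6
\]
of the points $(\pm\rho,\pm2\rho,\rho)$ and $(\pm2\rho,\pm\rho,\rho)$, respectively. In particular, all points of the $g_i$ are at distance less than $\sqrt6\rho+0.012<0.21$ from $x$.

Consider the central projection $\pi(u):=(u_1/u_3,u_2/u_3)$ to a plane with coordinates $(X,Y)$. The image of the first translate is a segment in the strip $5/7\le X\le7/5$ that runs from $Y\le-11/7$ to $Y\ge11/7$. The other three images satisfy the symmetric conditions. So the four images cross once in each of the four squares given by $5/7\le|X|,|Y|\le7/5$. The crossings are the corners of a closed quadrilateral $Q(x)$. It depends continuously on $x$, its boundary lies in the four images, and
\[
 [-5/7,5/7]^2\subseteq Q(x)\subseteq[-7/5,7/5]^2.
\]
Call a unit vector $u$ \emph{inner at $x$} if $u_3\ne0$ and $\pi(u)$ is interior to $Q(x)$. Call it \emph{outer at $x$} if $u_3=0$ or $\pi(u)\notin Q(x)$. Both conditions are open in $(x,u)$ and invariant under $u\mapsto-u$. Let $W_r(x)$ be the set of unit vectors $u$ such that the segment from $x-ru$ to $x+ru$ lies in a simplex of $T$. Such a segment lies in the smallest simplex $\sigma(x)$ that contains $x$. We make three observations.

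\smallskip\noindent
(a) \emph{$W_{0.3}(x)$ is not empty.} The simplex $\sigma(x)$ has a vertex $v$ at which the barycentric coordinate of $x$ is at least $1/4$. Both points $x\pm(v-x)/3$ then lie in $\sigma(x)$, and $|xv|\ge0.995$.

\smallskip\noindent
(b) \emph{Every $u\in W_{0.21}(x)$ is inner or outer at $x$.} Otherwise $\pi(u)\in\partial Q(x)$, and a relatively interior point of the segment from $x-0.21u$ to $x+0.21u$ lies on some $g_i$. The edge containing $g_i$ meets $\sigma(x)$ in a face. This face contains a relatively interior point of the segment, hence the whole segment. So $x$ is on the line of $g_i$. This is impossible, because $\pi(g_i-x)$ is not a single point.

\smallskip\noindent
(c) \emph{The vectors in $W_{0.3}(x)$ are all inner or all outer.} Let $u,u'$ be two of them. After changing a sign, $u\cdot u'\ge0$. Their convex combinations have norm at least $1/\sqrt2$, and $0.3/\sqrt2>0.21$. By the convexity of $\sigma(x)$, the short arc from $u$ to $u'$ lies in $W_{0.21}(x)$. By (b) and openness, the type is constant on this arc.

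\smallskip
By (a) and (c), we can call each $x\in N$ inner or outer, according to the type of the vectors in $W_{0.3}(x)$. Both classes are closed. Indeed, let $x_k\to x$, with all $x_k$ in one class, and choose $u_k\in W_{0.3}(x_k)$. Passing to a subsequence, we may assume that $\sigma(x_k)$ is constant and that $u_k\to u$. Then $u\in W_{0.3}(x)$. By openness, $u_k$ at $x_k$ has the same type as $u$ at $x$ for large $k$.

Both classes are also nonempty. Lemma~\ref{lem:edges} with $p=0$ and $\nu=e_3$ gives a point $y\in N$ with an inner vector $\nu'\in W_{0.3}(y)$. With $\nu=e_1$ it gives a point with an outer vector. This contradicts the connectedness of $N$.

\medskip\noindent
\emph{Case 2: $T$ is regular.} Let $\varphi$ be a convex function that defines $T$. After subtracting an affine function, we have $\varphi\ge0$ and $\varphi(0)=0$. Let $\mu$ be the maximum of $\varphi$ on $B(0,1/2)$. An edge passes through the interior of this ball and $d\ge2$, so $\varphi$ is not affine there. Thus $\mu>0$.

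For each unit vector $\nu$, take $y$ and $\nu'$ from Lemma~\ref{lem:edges} with $p=0$. By convexity, $\varphi(y)\le2|y|\mu\le0.01\mu$. The points $y\pm0.9\nu'$ lie on one edge, along which $\varphi$ is affine and nonnegative. Hence $\varphi(y+0.9\nu')\le0.02\mu$. Moreover $(y+0.9\nu')\cdot\nu>1/2$. As this holds for every $\nu$, the closed convex set $\{\varphi\le0.02\mu\}$ contains $B(0,1/2)$. This gives $\mu\le0.02\mu$, a contradiction.
\end{proof}

\end{document}
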